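\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Kss}{Kss}
\DeclareMathOperator{\ord}{ord}
\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IR}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\CO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fM}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
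\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{K-stability of quadric sections of minuscule varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 32Q20, 14M15, 14M27}
\keywords{K-stability, Grassmannians, minuscule varieties, spherical varieties}

\begin{document}

\begin{abstract}
The minuscule varieties are the Grassmannians, the even-dimensional quadrics, the spinor varieties, the Cayley plane and the Freudenthal variety. We prove that a general quadric section of any minuscule variety other than projective space is K-stable, and hence admits a K\"ahler--Einstein metric. In particular, this holds for $\Gr(k,n)$ whenever $2\le k\le n-2$. We obtain the same conclusion for general hyperplane sections of $\Gr(2k,2n)$ with $2\le k\le n-2$ and of $\LG(2k,4k)$ with $k\ge2$. Along the way, we find explicit singular K-polystable members of these families. We also determine the K-semistable domains of the corresponding pairs.
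\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A Fano manifold carries a K\"ahler--Einstein metric exactly when it is K-polystable; see \cite{CDS15,Tia15,LXZ22}. The first question about a given family of Fano manifolds is therefore whether its general member is K-polystable. In higher dimensions this is open even for many classical families. For complete intersections in projective space, the question was posed in \cite[Problem~8]{XZ26} and was recently answered by Campo, DeVleming and Duarte Guerreiro \cite{CDG26}. Their induction uses the fact that a hyperplane in a projective space is again a projective space. This feature is missing for most rational homogeneous spaces, and the answer there can be negative: Fujita \cite{Fuj17} showed that the smooth hyperplane section of $\Gr(2,5)$ is K-unstable.

In this paper, we answer the question for quadric sections of minuscule varieties. Recall that a rational homogeneous space $X=G/P$ of Picard rank one is \emph{minuscule} if the Weyl group acts transitively on the weights of $H^0(X,\CO_X(1))$, where $\CO_X(1)$ is the ample generator of the Picard group. Besides projective spaces, these are the quadrics of even dimension at least four, the Grassmannians $\Gr(k,n)$, the spinor varieties $\IS_n$, the Cayley plane $E_6/P_1$ and the Freudenthal variety $E_7/P_7$. A \emph{quadric section} of $X$ is a member of $|\CO_X(2)|$.

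Two cases are already known. If $X$ is a quadric, then its smooth quadric sections are K-stable by Arezzo, Ghigi and Pirola \cite{AGP06}; see also \cite[Corollary~4.17]{Zhu21}. The smooth quadric sections of $\Gr(2,5)$ are the ordinary Gushel--Mukai fivefolds, and Liu and Wang \cite[Corollary~1.2]{LW26} proved that the general one is K-stable. Our main result covers all minuscule varieties, with no restriction on the rank or the dimension.

\begin{thm}\label{thm:main}
Let $X$ be a minuscule variety that is not a projective space. Then a general quadric section of $X$ is K-stable. In particular, it admits a K\"ahler--Einstein metric.
\end{thm}

The proof also applies to two series of hyperplane sections. We write $\LG(m,2m)$ for the Lagrangian Grassmannian of a symplectic vector space of dimension $2m$.

\begin{thm}\label{thm:hyperplane}
A general hyperplane section of $\Gr(2k,2n)$ is K-stable for $2\le k\le n-2$. A general hyperplane section of $\LG(2k,4k)$ is K-stable for $k\ge 2$.
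\end{thm}

Both theorems are deduced from the study of one singular member of each family. For example, fix a non-degenerate quadratic form $q$ on $\IC^n$. The Gram determinant of $q$ cuts out the quadric section
$$D=\{\Lambda\in\Gr(k,n)\mid q|_\Lambda \text{ is degenerate}\}.$$
It is invariant under $\SO_n$, and its complement is a complex symmetric space of rank $k$. Similarly, the Pfaffian of a symplectic form cuts out a hyperplane section of $\Gr(2k,2n)$. Apart from quadrics, each variety $X$ in the two theorems appears in Table~\ref{tab:cases} below, together with a group $K$ that preserves a unique prime divisor $D\subset X$.

\begin{thm}\label{thm:polystable}
In every case of Table~\ref{tab:cases}, the $K$-invariant prime divisor $D\subset X$ is a K-polystable Fano variety with Gorenstein canonical singularities.
\end{thm}

The variety $D$ is spherical, so Delcroix's criterion \cite{Del20} reduces Theorem~\ref{thm:polystable} to a system of inequalities for the barycenter of its moment polytope. For symmetric spaces of rank two there is a single inequality. Boundary divisors in that setting were studied by Biquard and Delcroix \cite{BD19} and by Nghiem \cite{Ngh24} in connection with complete Calabi--Yau metrics. In our setting the number of inequalities is unbounded, and they involve partial sums of ordered variables in an integral of Selberg type. We prove all of them by one integration by parts, in the spirit of Aomoto \cite{Aom87}, using a vector field that moves only some of the variables.

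Theorem~\ref{thm:polystable} and openness show that the general member is K-semistable. To obtain K-stability, we compare the K-moduli stack near $D$ with a GIT quotient. Such comparisons are familiar from the moduli continuity method; see \cite{OSS16,LX19}.

Finally, combining our results with a theorem of Liu and Wang \cite{LW26}, we determine the \emph{K-semistable domain}
$$\Kss(X,Y)=\{c\in[0,1)\mid (X,cY)\text{ is K-semistable}\}.$$

\begin{cor}\label{cor:domain}
Let $Y\subset X$ be a general section as in Theorem~\ref{thm:main} or Theorem~\ref{thm:hyperplane}. Write $N=\dim X$ and $-K_X\sim_\IQ(1+r)Y$. Then
$$\Kss(X,Y)=\left[0,\,1-\frac rN\right],$$
and $(X,cY)$ is K-stable for $0<c<1-\frac rN$.
\end{cor}

In Section~\ref{sec:prelim} we collect the results that we need on K-stability and spherical varieties. In Section~\ref{sec:divisors} we construct the divisors $D$ and compute their spherical data. Theorem~\ref{thm:polystable} is proved in Section~\ref{sec:polystable}. Section~\ref{sec:general} contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:hyperplane} and of Corollary~\ref{cor:domain}.

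\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\IC$. A \emph{$\IQ$-Fano variety} is a projective klt variety with ample anticanonical divisor.

\subsection{K-stability}\label{subsec:K}
We refer to \cite{Xu25} for the definitions. We use the following facts.

\begin{enumerate}
\item[(K1)] K-semistability and K-stability are Zariski open in $\IQ$-Gorenstein families of $\IQ$-Fano varieties; see \cite{BLX22,LXZ22}. A K-polystable variety with finite automorphism group is K-stable.
\item[(K2)] K-semistable $\IQ$-Fano varieties of fixed dimension and volume form an Artin stack $\fM$ of finite type, which has a good moduli space $\pi\colon\fM\to M$. The closed points of $\fM$ are the K-polystable varieties; see \cite{ABHX20,Xu25}. The map $\pi$ is closed and sends disjoint closed subsets to disjoint subsets. Each fiber of $\pi$ contains a unique closed point, which lies in the closure of every point of that fiber; see \cite[Theorem~4.16]{Alp13}.
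\item[(K3)] Let $Y$ be a divisor proportional to $-K_X$ on a K-semistable Fano manifold $X$. If the log Fano pair $(X,c_1Y)$ is K-stable, then so is $(X,cY)$ for $0<c\le c_1$; see \cite[Proposition~2.13]{ADL24}.
\end{enumerate}

The following special case of a theorem of Liu and Wang is needed only for Corollary~\ref{cor:domain}.

\begin{thm}[{\cite[Theorem~5.2]{LW26}}]\label{thm:cone}
Let $X$ be a K-semistable Fano manifold of dimension $N$. Let $Y\subset X$ be a smooth K-stable prime divisor with $-K_X\sim_\IQ(1+r)Y$, where $0<r<N$. Then $(X,cY)$ is K-semistable for $c=1-\frac rN$, and it is K-stable for all $c<1-\frac rN$ sufficiently close to this value.
\end{thm}

\subsection{Spherical varieties}\label{subsec:spherical}
Let $K$ be a connected semisimple group, with a Borel subgroup $B$ and a maximal torus $T\subset B$. A normal $K$-variety $Z$ is \emph{spherical} if $B$ has an open orbit in it. The weights of the $B$-semi-invariant rational functions on $Z$ form a lattice $M(Z)$. A $K$-invariant valuation is determined by the linear form that it induces on $M(Z)$, and these forms generate the \emph{valuation cone}. We denote by $\Sigma(Z)\subset M(Z)_\IR$ the cone of vectors on which all these forms are non-positive. It is the cone generated by the spherical roots.

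For an ample line bundle $L$ on a projective spherical variety $Z$, the \emph{moment polytope} $\Delta(Z,L)$ is the closure of the set of points $\lambda/m$, where $\lambda$ is a highest weight of $H^0(Z,L^m)$. Since $K$ has no non-trivial characters, linearizations are unique, and the definition extends to $\IQ$-line bundles by scaling. Let $\Phi_Z^+$ be the set of positive roots that are not orthogonal to all of $\Delta(Z,L)$ for an invariant inner product, and put
$$\kappa_Z=\sum_{\alpha\in\Phi_Z^+}\alpha.$$
The \emph{Duistermaat--Heckman measure} on $\Delta(Z,L)$ is $\prod_{\alpha\in\Phi_Z^+}\la\alpha,x\ra\,dx$.

\begin{thm}[Delcroix, Zhuang]\label{thm:criterion}
Let $Z$ be a spherical $\IQ$-Fano variety, and let $\mathbf b$ be the Duistermaat--Heckman barycenter of $\Delta(Z,-K_Z)$. If $\mathbf b-\kappa_Z$ lies in the relative interior of $\Sigma(Z)$, then $Z$ is K-polystable.
\end{thm}

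Indeed, by \cite[Theorem~A]{Del20} and the paragraph following it, the barycenter condition is equivalent to K-polystability with respect to $K$-equivariant special test configurations, also for singular $Z$. This implies K-polystability by \cite{LX14} and \cite[Corollary~4.11]{Zhu21}.

We also need two standard facts.

\begin{enumerate}
\item[(S1)] Let $D$ be a $K$-invariant prime divisor in a spherical variety $Z$. Then $D$ is normal and spherical, and it has rational singularities; see \cite[Section~15]{Tim11}. If $\nu$ is the linear form induced by $\ord_D$, then $M(D)=M(Z)\cap\nu^\perp$ and $\Sigma(D)=\Sigma(Z)\cap\nu^\perp$; see \cite{BP87} and \cite[Theorem~1.1]{GH15}.
\item[(S2)] Let $O=K/H$ be a \emph{symmetric space}, that is, $H^\circ=(K^\theta)^\circ$ for an involution $\theta$ of $K$. Then $O$ is affine and spherical, and $\dim M(O)_\IR$ is its rank. The non-zero orthogonal projections of the positive roots to $M(O)_\IR$ are the positive roots of the \emph{restricted root system}. The sum of the positive roots with non-zero projection lies in $M(O)_\IR$. If $C\subset M(O)_\IR$ is the cone of dominant vectors, then the inner product identifies the valuation cone with $-C$. Hence $\Sigma(O)$ is generated by the simple restricted roots. See \cite[Section~26]{Tim11}.
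\end{enumerate}

\section{The invariant divisors}\label{sec:divisors}

In this section we construct the divisors of Theorem~\ref{thm:polystable} and compute the data that enter Theorem~\ref{thm:criterion}.

\subsection{Symmetric subgroups with an open orbit}
From now on $X=G/P$ is one of the varieties in Table~\ref{tab:cases}, where $G$ is the simply connected cover of $\Aut^\circ(X)$. The spinor variety $\IS_n$ parameterizes one family of maximal isotropic subspaces of $\IC^{2n}$. We write $\omega_X^{-1}=\CO_X(\iota)$, and we study the linear system $|\CO_X(d)|$. Since $\Gr(k,n)\cong\Gr(n-k,n)$, the table contains every variety in Theorems~\ref{thm:main} and~\ref{thm:hyperplane} other than the quadrics.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|l|l|c}
 & $X$ & $d$ & $\iota$ & $K$ & $H^\circ$ & rank\\ \hline
(1) & $\Gr(k,n)$, $2\le k\le \frac n2$, $n\ge5$ & $2$ & $n$ & $\SO_n$ & $\SO_k\times\SO_{n-k}$ & $k$\\
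(2) & $\IS_n$, $n\ge5$ & $2$ & $2n-2$ & $\SO_n\times\SO_n$ & $\SO_n$ & $\lfloor \frac n2\rfloor$\\
(3) & $E_6/P_1$ & $2$ & $12$ & $\Sp_8$ & $\Sp_4\times\Sp_4$ & $2$\\
(4) & $E_7/P_7$ & $2$ & $18$ & $\SL_8$ & $\Sp_8$ & $3$\\
(5) & $\Gr(2k,2n)$, $2\le k\le\frac n2$ & $1$ & $2n$ & $\Sp_{2n}$ & $\Sp_{2k}\times\Sp_{2n-2k}$ & $k$\\
(6) & $\LG(2k,4k)$, $k\ge2$ & $1$ & $2k+1$ & $\Sp_{2k}\times\Sp_{2k}$ & $\Sp_{2k}$ & $k$
\end{tabular}
\medskip
\caption{The groups $K$ and $H^\circ$ are given up to isogeny.}\label{tab:cases}
\end{table}

In each case $K$ is the connected, semisimple fixed group of an involution of $G$. It has an open orbit $O=K/H$ in $X$, and $O$ is a symmetric space. In cases (1) and (5), this orbit consists of the non-degenerate subspaces. In cases (2) and (6), split the underlying vector space into two orthogonal summands of equal dimension; the orbit consists of the subspaces in $X$ that are graphs of isomorphisms between the summands. In cases (3) and (4), $K$ is the complexification of a maximal compact subgroup of the split real form of $G$. This compact group acts transitively on the Zariski dense set $X(\IR)$, which is a symmetric $R$-space of the indicated type; see \cite{KN64}.

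Thus $X$ is spherical under $K$. In all cases we denote the rank of $O$ by $k$. Let $e_i$ be the standard weights of the classical groups. In cases (2) and (6), we use opposite Borel subgroups in the two factors. We define weights $\ep_1,\dots,\ep_k$ of $K$ in Table~\ref{tab:roots}. They are pairwise orthogonal and of equal length, and we scale the Killing form so that they are orthonormal.

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c|c|c}
 & weights $\ep_i$ & $a$ & $b_1$ & $b_2$\\ \hline
(1) & $\ep_i=2e_i$ & $1$ & $n-2k$ & $0$\\
(2) & $\ep_i=(e_i,-e_i)$ & $2$ & $2(n-2k)$ & $0$\\
(3) & $\ep_1=u_1+u_2$, \ $\ep_2=u_1-u_2$ & $3$ & $4$ & $0$\\
(4) & $\ep_1=u_1+u_2$, \ $\ep_2=u_1+u_3$, \ $\ep_3=u_2+u_3$ & $4$ & $0$ & $0$\\
(5) & $\ep_i=u_i$ & $4$ & $4(n-2k)$ & $3$\\
(6) & $\ep_i=(e_i,-e_i)$ & $2$ & $0$ & $2$
\end{tabular}
\medskip
\caption{Here $u_i=e_{2i-1}+e_{2i}$.}\label{tab:roots}
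\end{table}

From the list of roots of $K$, the non-zero projections of the positive roots to the span of the $\ep_i$ are
\begin{equation}\label{eq:roots}
\tfrac12(\ep_i\pm\ep_j)\ \ (i<j),\qquad \tfrac12\ep_i,\qquad \ep_i,
\end{equation}
with the multiplicities $a$, $b_1$, $b_2$ given in Table~\ref{tab:roots}. For example, in case (3) the three roots $2e_1$, $2e_2$, $e_1+e_2$ project to $\frac12(\ep_1+\ep_2)$, and the four roots $e_i+e_j$ with $i\le2<j$ project to $\frac12\ep_1$. We say that we are in \emph{type D} if $b_1=b_2=0$. In type D we always have $k\ge3$.

Comparing the two tables gives, in all six cases,
\begin{equation}\label{eq:r}
r:=\frac{\iota}{d}-1=a(k-1)+\frac{b_1}{2}+b_2,\qquad a\ge 1,\qquad a\ge b_2.
\end{equation}

Put $\lambda_0=0$ and $\lambda_i=\ep_1+\dots+\ep_i$ for $1\le i\le k$. In type D, put also $\lambda_k'=\lambda_{k-1}-\ep_k$.

\begin{lem}\label{lem:weights}
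The $K$-module $H^0(X,\CO_X(d))$ contains highest weight vectors of weights $\lambda_0,\dots,\lambda_k$, and also of weight $\lambda_k'$ in type D. If $d=2$, then $H^0(X,\CO_X(1))^K=0$.
\end{lem}

\begin{proof}
In case (1), represent a subspace by an $n\times k$ matrix $A$, and let $\Gamma(A)$ be its Gram matrix. Let $\ell_1,\dots,\ell_k$ be linear forms of weights $e_1,\dots,e_k$, and let $L_i(A)$ be the $i\times k$ matrix of values of $\ell_1,\dots,\ell_i$ on the columns of $A$. Then
$$\det\begin{pmatrix}\Gamma(A)&L_i(A)^T\\ L_i(A)&0\end{pmatrix}$$
is a section of $\CO_X(2)$ that is $B$-semi-invariant of weight $\lambda_i$. It is non-zero, because the quadratic form is non-degenerate on a general $(k-i)$-dimensional subspace of $\{\ell_1=\dots=\ell_i=0\}$. If $n=2k$, a reflection in $\mathrm O_n$ gives the vector of weight $\lambda_k'$.

In cases (2) and (6), $\CO_X(d)$ is the Pl\"ucker line bundle. The Pl\"ucker coordinates of the graph of $g$ are the minors of $g$. They span the matrix coefficients of the exterior powers of the standard representation, which give the required weights. In case (5), the $\Sp_{2n}$-module $\wedge^{2k}\IC^{2n}$ contains the primitive part of $\wedge^{2i}\IC^{2n}$ for $0\le i\le k$.

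For the remaining cases, write $V_\mu$ for the irreducible $K$-module of highest weight $\mu$, and $\varpi_i$ for the fundamental weights of $K$. In case (3) we have $H^0(X,\CO_X(1))=V_{\varpi_2}$, and the quadrics containing $X$ form another copy of $V_{\varpi_2}$. Removing it from $\Sym^2V_{\varpi_2}$ gives
$$H^0(X,\CO_X(2))=\IC\oplus V_{\varpi_4}\oplus V_{2\varpi_2},$$
of dimension $1+42+308$. In case (4) we have $H^0(X,\CO_X(1))=V_{\varpi_2}\oplus V_{\varpi_6}$, and the quadrics containing $X$ form the module $\mathfrak e_7=\mathfrak{sl}_8\oplus V_{\varpi_4}$. Hence
$$H^0(X,\CO_X(2))=\IC\oplus V_{\varpi_4}\oplus V_{\varpi_2+\varpi_6}\oplus V_{2\varpi_6}\oplus V_{2\varpi_2},$$
of dimension $1+70+720+336+336$. In both cases these are the stated weights.

For the last assertion, $H^0(X,\CO_X(1))$ is $\wedge^k\IC^n$ in case (1) and a sum of products of spin modules in case (2). It was described above in cases (3) and (4). None of these modules has a trivial summand.
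\end{proof}

Let $f\in H^0(X,\CO_X(d))$ be a non-zero $K$-invariant section, and let $D=\{f=0\}$.

\begin{lem}\label{lem:Fano}
The divisor $D$ is reduced and irreducible, and it is the only $K$-invariant prime divisor in $X$. It is a spherical Fano variety with Gorenstein canonical singularities, and $-K_D\sim_\IQ rD|_D$.
\end{lem}

\begin{proof}
As $K$ is connected and semisimple, each component of $D$ is cut out by a $K$-invariant section. By Lemma~\ref{lem:weights}, such a section has degree at least $d$. So $D$ is reduced and irreducible. If $f'$ is an invariant section of degree $d'$, then $f'^{\,d}/f^{d'}$ is constant on the open orbit. This proves uniqueness.

By (S1), $D$ is normal and spherical with rational singularities. It is Gorenstein, being a divisor in a smooth variety, so its singularities are canonical. The formula for $K_D$ follows from adjunction, and $r>0$ by \eqref{eq:r}.
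\end{proof}

\subsection{The moment polytope and the spherical roots}
Dividing the vectors in Lemma~\ref{lem:weights} by $f$ shows that $\lambda_1,\dots,\lambda_k\in M(X)$. Since $O$ has rank $k$, the $\ep_i$ form a basis of $M(X)_\IR$. We write its elements as $x=\sum x_i\ep_i$. The restricted roots are given by \eqref{eq:roots}, so the dominant cone is
$$C=\{x_1\ge\dots\ge x_k\ge0\},\qquad\text{or}\qquad C=\{x_1\ge\dots\ge x_{k-1}\ge|x_k|\}\ \text{ in type D}.$$
Up to positive multiples, the simple restricted roots are $\alpha_i=\ep_i-\ep_{i+1}$ for $i<k$, together with $\alpha_k=\ep_k$, or $\alpha_k=\ep_{k-1}+\ep_k$ in type D.

\begin{prop}\label{prop:data}
The spherical variety $D$ has the following data.
\begin{enumerate}
\item The cone $\Sigma(D)$ is generated by $\alpha_2,\dots,\alpha_k$.
\item The moment polytope of $\CO_D(d)$ is $\Delta=\{x\in C\mid x_1=1\}$.
\item Up to a constant, the Duistermaat--Heckman density on $\Delta$ is
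$$w(x)=\prod_{i<j}(x_i^2-x_j^2)^a\prod_i x_i^{b_1+b_2}.$$
\item We have $\kappa_D=\sum_{i=1}^k\big(r-a(i-1)\big)\ep_i$.
\end{enumerate}
\end{prop}

\begin{proof}
By (S2), there is a non-zero $\eta\in C$ such that a $B$-semi-invariant function of weight $\lambda$ has order $-\la\eta,\lambda\ra$ along $D$. Since $\ep_1\in M(X)$, the coordinate $\eta_1$ is an integer, and it is positive because $\eta_1\ge|\eta_i|$ for all $i$. For $s\in H^0(X,\CO_X(d))$, the function $s/f$ has at most a simple pole along $D$. Applying this to the vector of weight $\lambda_k$, and in type D also to the vector of weight $\lambda_k'$, we get
$$\eta_1+\dots+\eta_{k-1}+|\eta_k|\le1.$$
Hence $\eta=\ep_1$. The only simple restricted root not orthogonal to $\ep_1$ is $\alpha_1$; in type D this uses $k\ge3$. Now (1) follows from (S1) and (S2).

Let $s\in H^0(X,\CO_X(md))$ be a highest weight vector of weight $\lambda$. Then $\lambda\in C$ and $\ord_D(s)=m-\la\ep_1,\lambda\ra$. The restriction map to $H^0(D,\CO_D(md))$ is surjective, so every highest weight vector on $D$ lifts to one on $X$. Thus the moment polytope is contained in $\Delta$. Conversely, the vectors of non-zero weight in Lemma~\ref{lem:weights} do not vanish identically on $D$, and the convex hull of their weights is $\Delta$. This proves (2).

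Since $\Delta$ spans $M(X)_\IR$, the set $\Phi_D^+$ consists of the positive roots with non-zero projection. So (3) follows from \eqref{eq:roots}. By (S2), $\kappa_D$ is the sum of these projections. Its $i$-th coordinate is $a(k-i)+\frac12b_1+b_2$, which equals $r-a(i-1)$ by \eqref{eq:r}.
\end{proof}

\section{K-polystability of the invariant divisors}\label{sec:polystable}

In this section we verify the barycenter condition for $D$. The main step is the following estimate.

\begin{lem}\label{lem:estimate}
Let $a\ge1$, $b\ge0$ and $k\ge2$ be integers. On the simplex
$$\Omega=\{1=x_1\ge x_2\ge\dots\ge x_k\ge0\},$$
consider the density $w=\prod_{i<l}(x_i^2-x_l^2)^a\prod_ix_i^b$, and let $\bar x$ be its barycenter. Then for $2\le j\le k$ we have
$$\sum_{i=1}^j(1-\bar x_i)<\frac{(j-1)(aj+2)}{2\big(2+b+a(2k-j-1)\big)}.$$
\end{lem}

\begin{proof}
Put $y_i=1-x_i$ and $s=y_1+\dots+y_j$. Note that $y_1=0$. Consider the vector field
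$$\Xi=\sum_{i=2}^jx_i(1-x_i)\frac{\partial}{\partial x_i}$$
on $\Omega$. The polynomial $w$ vanishes on the facets $\{x_i=x_{i+1}\}$, and $\Xi$ is tangent to the remaining facet $\{x_k=0\}$. The divergence theorem therefore gives
\begin{equation}\label{eq:div}
\int_\Omega\big(\operatorname{div}\Xi+\Xi(\log w)\big)\,w\,dx=0.
\end{equation}
We estimate the integrand in the interior of $\Omega$. First,
$$\operatorname{div}\Xi=2s-(j-1),\qquad \Xi\Big(\log\prod_ix_i^b\Big)=bs.$$

Next, let $1\le i<l\le j$. Since $x(1-x)$ vanishes at $x=1$, the following computation is also valid for $i=1$:
$$\Xi\log(x_i^2-x_l^2)=\frac{2x_i^2(1-x_i)-2x_l^2(1-x_l)}{x_i^2-x_l^2}
=2-2(x_i+x_l)+\frac{2x_ix_l}{x_i+x_l}.$$
We have $x_i+x_l<2$ and $y_iy_l\ge0$, so the last term is greater than $x_ix_l\ge x_i+x_l-1$. Hence
$$\Xi\log(x_i^2-x_l^2)>y_i+y_l-1.$$
The sum of the right-hand side over all such pairs is $(j-1)s-\frac12j(j-1)$.

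For $i\le j<l$, we have
$$\Xi\log(x_i^2-x_l^2)=\frac{2x_i^2y_i}{x_i^2-x_l^2}\ge2y_i,$$
and the sum of the right-hand side over these pairs is $2(k-j)s$. The pairs with $j<i<l$ contribute zero. Altogether,
$$\operatorname{div}\Xi+\Xi(\log w)>\big(2+b+a(2k-j-1)\big)s-\frac{(j-1)(aj+2)}{2}.$$
Substituting this into \eqref{eq:div} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polystable}]
By Lemma~\ref{lem:Fano}, it remains to check the hypothesis of Theorem~\ref{thm:criterion}. Let $\bar x$ be the Duistermaat--Heckman barycenter of $\Delta$. The moment polytope of $-K_D$ is $r\Delta$. By Proposition~\ref{prop:data}, we must show that
$$z=r\bar x-\kappa_D$$
is a linear combination of $\alpha_2,\dots,\alpha_k$ with positive coefficients. Its partial sums are
$$\sigma_j:=z_1+\dots+z_j=\frac{aj(j-1)}{2}-r\sum_{i=1}^j(1-\bar x_i),$$
and $\sigma_1=0$.

Outside type D we have $\Delta=\Omega$ and $z=\sum_{j=2}^k\sigma_j\alpha_j$. In type D, both $\Delta$ and $w$ are symmetric under $x_k\mapsto-x_k$. Hence $\bar x_k=0$, and $\bar x_1,\dots,\bar x_{k-1}$ can be computed on the half $\Omega$ of $\Delta$. Moreover $r=a(k-1)$, so $z_k=0$ and
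$$z=\sum_{j=2}^{k-2}\sigma_j\alpha_j+\frac{\sigma_{k-1}}2(\alpha_{k-1}+\alpha_k).$$
Thus it suffices to prove that $\sigma_j>0$ for $2\le j\le k$, where $j=k$ is omitted in type D. For each such $j$, Lemma~\ref{lem:estimate} applies with $b=b_1+b_2$.

Set $t=a(k-j)+\frac12b_1\ge0$. By \eqref{eq:r},
$$r=t+a(j-1)+b_2,\qquad 2+b+a(2k-j-1)=2+r+t.$$
Therefore
\begin{align*}
\sigma_j&>\frac{j-1}{2(2+r+t)}\Big(aj(2+r+t)-r(aj+2)\Big)\\
&=\frac{j-1}{2(2+r+t)}\Big((aj-2)t+2(a-b_2)\Big)\ \ge\ 0,
\end{align*}
because $aj\ge2$ and $a\ge b_2$. Hence $D$ is K-polystable.
\end{proof}

\section{K-stability of general sections}\label{sec:general}

We now pass from $D$ to a general member of the projective space $\IP=|\CO_X(d)|$. Let $\fg$ be the Lie algebra of $G$. We denote by $\IP^{s}\subset\IP^{ss}$ the GIT stable and semistable loci for the action of $G$.

\subsection{Deformations and GIT stability}

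\begin{lem}\label{lem:Bott}
For every $Y\in\IP$, we have $H^0(Y,T_X|_Y)=\fg$ and $H^1(Y,T_X|_Y)=0$.
\end{lem}

\begin{proof}
We have $H^0(X,T_X)=\fg$ and $H^1(X,T_X)=0$, so it suffices to show that all cohomology groups of $T_X(-d)$ vanish. Let $\gamma$ be the simple root of $G$ defining $P$, and let $\omega$ be its fundamental weight. Let $\vartheta$ be the highest root of $G$, and let $\rho$ be the half-sum of the positive roots. Since $X$ is Hermitian symmetric, $T_X(-d)$ is the irreducible homogeneous bundle of highest weight $\vartheta-d\omega$. By Bott's theorem \cite{Bot57}, we need only find a root orthogonal to $\vartheta-d\omega+\rho$.

In every case of Table~\ref{tab:cases}, $\gamma$ is orthogonal to $\vartheta$. So $\gamma$ works if $d=1$. If $d=2$, then $G$ is simply laced, and $\gamma$ has a neighbor $\gamma'$ in the Dynkin diagram that is also orthogonal to $\vartheta$. In Bourbaki's numbering, take the node $k+1$, $n-2$, $3$ or $6$ in case (1), (2), (3) or (4), respectively. Then
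$$\la\vartheta-2\omega+\rho,(\gamma+\gamma')^\vee\ra=0-2+2=0.\qedhere$$
\end{proof}

For a member $Y\in\IP$ that is a $\IQ$-Fano variety, let $I(Y)\subset\IP$ be the set of members isomorphic to $Y$ as abstract varieties.

\begin{lem}\label{lem:orbits}
The set $I(Y)$ is a finite union of $G$-orbits. Moreover, $\Aut(Y)$ is finite if and only if the stabilizer of $Y$ in $G$ is finite.
\end{lem}

\begin{proof}
The closed embeddings $Y\to X$ whose image is a member of $\IP$ form an open subscheme $E$ of $\Hom(Y,X)$. It is of finite type, since every such embedding pulls $\CO_X(\iota-d)$ back to $\omega_Y^{-1}$. At an embedding with image $Y'$, the tangent space of $E$ is $H^0(Y',T_X|_{Y'})=\fg$. Hence every $G$-orbit in $E$ is open, and there are only finitely many of them.

Similarly, $H^0(Y,T_Y)\subset H^0(Y,T_X|_Y)=\fg$ is the Lie algebra of the stabilizer of $Y$. This gives the second assertion.
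\end{proof}

\begin{lem}\label{lem:GIT}
We have $D\in\IP^{ss}$. Moreover, a general $Y\in\IP$ satisfies $I(Y)\subset\IP^s$.
\end{lem}

\begin{proof}
Suppose that $f$ is unstable. By Kempf's theorem \cite{Kem78}, its stabilizer lies in a proper parabolic subgroup of $G$. The reductive group $K$ then lies in a proper Levi subgroup, so $\fg^K\ne0$. But $K$ is a semisimple symmetric subgroup of the simple group $G$, so $\fg$ is the sum of $\operatorname{Lie}(K)$ and a non-trivial irreducible $K$-module. This contradiction proves that $D\in\IP^{ss}$.

The irreducible $G$-module $V=H^0(X,\CO_X(d))$ satisfies $\dim V>\dim G$ in every case of Table~\ref{tab:cases}. The smallest instances of the six cases are
$$50>24,\quad 126>45,\quad 351>78,\quad 1463>133,\quad 70>63,\quad 42>36.$$
For an irreducible module of a simple group, this inequality implies that a general vector has finite stabilizer \cite{AVE67}. By Popov's criterion \cite{Pop70}, the orbit of a general vector is then closed. Thus $\IP^s\ne\emptyset$.

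Let $\IP^\circ\subset\IP^s$ be the open set of smooth stable members, and consider the constructible set
$$R=\{(Y,Y')\in\IP^\circ\times(\IP\setminus\IP^s)\mid Y\cong Y'\}.$$
By Lemma~\ref{lem:orbits}, the fibers of the second projection have dimension at most $\dim G$. Hence $\dim R<\dim\IP+\dim G$. If $(Y,Y')\in R$, then $\Aut(Y')\cong\Aut(Y)$ is finite, so the orbit of $Y'$ has dimension $\dim G$. Thus every non-empty fiber of the first projection has dimension at least $\dim G$. It follows that the first projection is not dominant, which is the second assertion.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:hyperplane}]
If $X$ is a quadric, the result is in \cite{AGP06}; see also \cite[Corollary~4.17]{Zhu21}. So we may assume that $X$ is in Table~\ref{tab:cases}. Let $U\subset\IP^{ss}$ be the set of members that are K-semistable $\IQ$-Fano varieties. It is open by (K1). It contains $D$ by Theorem~\ref{thm:polystable} and Lemma~\ref{lem:GIT}. The universal divisor defines a morphism $g\colon U\to\fM$ to the K-moduli stack.

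We claim that $g$ is smooth. Let $A'\to A$ be a small extension of local Artin $\IC$-algebras. Let $Y_A\subset X_A$ be a deformation of a member $Y\in U$, and let $Y_{A'}$ be an abstract flat deformation extending $Y_A$. The obstruction to extending $Y_A\to X$ to $Y_{A'}$ lies in $H^1(Y,T_X|_Y)$, which is zero by Lemma~\ref{lem:Bott}. The extension embeds $Y_{A'}$ in $X_{A'}$ as a relative Cartier divisor. Since $H^1(X,\CO_X)=0$, this divisor defines an $A'$-point of $\IP$. The claim follows, and in particular $g$ is open.

The point $[D]$ is closed in $\fM$ and lies in the open set $g(U)$. By (K2), the closed set $\pi(\fM\setminus g(U))$ does not contain $\pi([D])$. Hence for a general $Y\in U$, the whole fiber of $\pi$ through $[Y]$ lies in $g(U)$. By Lemma~\ref{lem:GIT}, we may also assume that $I(Y)\subset\IP^s$.

Choose $Y_0\in U$ representing the closed point of this fiber. Then $Y_0$ is K-polystable, and $[Y_0]$ lies in the closure of $[Y]$. Since $g$ is open, $Y_0$ lies in the closure of $I(Y)\cap U$. On the other hand, $I(Y)$ is a finite union of stable orbits by Lemma~\ref{lem:orbits}, so it is closed in $\IP^{ss}$. Therefore $Y_0\in I(Y)$, and $Y\cong Y_0$ is K-polystable.

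By Lemma~\ref{lem:orbits}, $\Aut(Y)$ is finite. So $Y$ is K-stable, and the K-stable members form a dense open subset of $\IP$ by (K1). A general member is also smooth, hence admits a K\"ahler--Einstein metric by \cite{CDS15,Tia15}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
The homogeneous space $X$ is K\"ahler--Einstein, hence K-semistable, and we have $0<r<N$. Since $Y$ is K-stable, Theorem~\ref{thm:cone} and (K3) show that $(X,cY)$ is K-stable for $0<c<1-\frac rN$ and K-semistable at both endpoints.

Conversely, for the pair $(X,cY)$, the divisor $Y$ has log discrepancy $1-c$ and expected vanishing order $\frac{1+r-c}{N+1}$. By the valuative criterion, K-semistability forces $1-c\ge\frac{1+r-c}{N+1}$, which is equivalent to $c\le1-\frac rN$.
\end{proof}

\begin{rmk}
Our argument concerns general members, and does not decide whether every smooth quadric section is K-stable. It also does not apply to quadric sections of $\LG(m,2m)$, which is Hermitian symmetric but not minuscule for $m\ge2$. There the analogue of $K$ is $\GL_m$, and its invariant quadric section is a union of two hyperplane sections.
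\end{rmk}

\begin{thebibliography}{ABHX20}

\bibitem[Alp13]{Alp13} J.~Alper, \emph{Good moduli spaces for Artin stacks}, Ann. Inst. Fourier \textbf{63} (2013), 2349--2402.

\bibitem[ABHX20]{ABHX20} J.~Alper, H.~Blum, D.~Halpern-Leistner and C.~Xu, \emph{Reductivity of the automorphism group of K-polystable Fano varieties}, Invent. Math. \textbf{222} (2020), 995--1032.

\bibitem[AVE67]{AVE67} E.\,M.~Andreev, \`E.\,B.~Vinberg and A.\,G.~\`Elashvili, \emph{Orbits of greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl. \textbf{1} (1967), 257--261.

\bibitem[Aom87]{Aom87} K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J. Math. Anal. \textbf{18} (1987), 545--549.

\bibitem[AGP06]{AGP06} C.~Arezzo, A.~Ghigi and G.\,P.~Pirola, \emph{Symmetries, quotients and K\"ahler--Einstein metrics}, J. reine angew. Math. \textbf{591} (2006), 177--200.

\bibitem[ADL24]{ADL24} K.~Ascher, K.~DeVleming and Y.~Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. \textbf{128} (2024), e12615.

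\bibitem[BD19]{BD19} O.~Biquard and T.~Delcroix, \emph{Ricci flat K\"ahler metrics on rank two complex symmetric spaces}, J. \'Ec. polytech. Math. \textbf{6} (2019), 163--201.

\bibitem[BLX22]{BLX22} H.~Blum, Y.~Liu and C.~Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. \textbf{171} (2022), 2753--2797.

\bibitem[Bot57]{Bot57} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. \textbf{66} (1957), 203--248.

\bibitem[BP87]{BP87} M.~Brion and F.~Pauer, \emph{Valuations des espaces homog\`enes sph\'eriques}, Comment. Math. Helv. \textbf{62} (1987), 265--285.

\bibitem[CDG26]{CDG26} L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \emph{K-stability of complete intersections}, preprint arXiv:2608.09293 (2026).

\bibitem[CDS15]{CDS15} X.~Chen, S.~Donaldson and S.~Sun, \emph{K\"ahler--Einstein metrics on Fano manifolds, I--III}, J. Amer. Math. Soc. \textbf{28} (2015), 183--278.

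\bibitem[Del20]{Del20} T.~Delcroix, \emph{K-stability of Fano spherical varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{53} (2020), 615--662.

\bibitem[Fuj17]{Fuj17} K.~Fujita, \emph{Examples of K-unstable Fano manifolds with the Picard number 1}, Proc. Edinb. Math. Soc. \textbf{60} (2017), 881--891.

\bibitem[GH15]{GH15} G.~Gagliardi and J.~Hofscheier, \emph{Homogeneous spherical data of orbits in spherical embeddings}, Transform. Groups \textbf{20} (2015), 83--98.

\bibitem[Kem78]{Kem78} G.\,R.~Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem[KN64]{KN64} S.~Kobayashi and T.~Nagano, \emph{On filtered Lie algebras and geometric structures I}, J. Math. Mech. \textbf{13} (1964), 875--907.

\bibitem[LX14]{LX14} C.~Li and C.~Xu, \emph{Special test configuration and K-stability of Fano varieties}, Ann. of Math. \textbf{180} (2014), 197--232.

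\bibitem[LW26]{LW26} Y.~Liu and L.~Wang, \emph{K-stability of special Gushel--Mukai manifolds}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Art.~11.

\bibitem[LX19]{LX19} Y.~Liu and C.~Xu, \emph{K-stability of cubic threefolds}, Duke Math. J. \textbf{168} (2019), 2029--2073.

\bibitem[LXZ22]{LXZ22} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022), 507--566.

\bibitem[Ngh24]{Ngh24} T.-T.~Nghiem, \emph{K-stable valuations and Calabi--Yau metrics on affine spherical varieties}, preprint arXiv:2405.05833 (2024).

\bibitem[OSS16]{OSS16} Y.~Odaka, C.~Spotti and S.~Sun, \emph{Compact moduli spaces of del Pezzo surfaces and K\"ahler--Einstein metrics}, J. Differential Geom. \textbf{102} (2016), 127--172.

\bibitem[Pop70]{Pop70} V.\,L.~Popov, \emph{Stability criteria for the action of a semisimple group on a factorial manifold}, Math. USSR Izv. \textbf{4} (1970), 527--535.

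\bibitem[Tia15]{Tia15} G.~Tian, \emph{K-stability and K\"ahler--Einstein metrics}, Comm. Pure Appl. Math. \textbf{68} (2015), 1085--1156.

\bibitem[Tim11]{Tim11} D.\,A.~Timashev, \emph{Homogeneous Spaces and Equivariant Embeddings}, Encyclopaedia Math. Sci., vol.~138, Springer, 2011.

\bibitem[Xu25]{Xu25} C.~Xu, \emph{K-stability of Fano Varieties}, Cambridge Univ. Press, 2025.

\bibitem[XZ26]{XZ26} C.~Xu and Z.~Zhuang, \emph{Open problems in K-stability of Fano varieties}, preprint arXiv:2601.15576 (2026).

\bibitem[Zhu21]{Zhu21} Z.~Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. \textbf{226} (2021), 195--223.

\end{thebibliography}

\end{document}
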